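\documentclass{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theoremO}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kl}{\mathbb{K}}
\newcommand{\dk}{d_{\mathbb{K}}}
\newcommand{\Hom}{\mathrm{Hom}^{n*}}
\newcommand{\vol}{\operatorname{vol}}

\title{Random chords and the hyperbolic geometry of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debin and Fillastre showed that the intrinsic area turns the homothety classes of convex bodies of $\R^n$ into a convex subset of the infinite dimensional hyperbolic space, and they described its geodesics, its boundary and its topology. We give a short proof of their full result. The quantity $V_1^2-2V_2$ is $\pi$ times the mean square length of a random chord that depends linearly on the body. This chord is a coordinate in the Klein model, and in this coordinate the normalized convex bodies form a compact convex set.
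\end{abstract}

\maketitle

\section{Introduction}

The area of a flat sphere with prescribed cone angles is a Hermitian form with a single positive direction, and W.P.~Thurston derived from it a complex hyperbolic structure on the space of such spheres \cite{Th}. Real counterparts were found for plane polygons \cite{BG} and for convex polytopes \cite{FI}. C.~Debin and F.~Fillastre then treated all the convex bodies of $\R^n$ at once \cite{DF}. The purpose of this note is to simplify the proof of their main theorem.

Fix $n\geq 2$. Write $[K]$ for the class of a convex body $K\subset\R^n$ modulo translations and positive scalings, and $\Hom$ for the set of classes of bodies of dimension at least two. Let $V_2$ be the second intrinsic volume, or intrinsic area, and put $V_2(K,L)=\frac12(V_2(K+L)-V_2(K)-V_2(L))$. The \emph{area distance} $d$ is defined by
\begin{equation}\label{def d}
\cosh d([K],[L])=\frac{V_2(K,L)}{\sqrt{V_2(K)V_2(L)}}~.
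\end{equation}
That the right-hand side is at least $1$ will come out of the proof.

\begin{theoremO}[Debin--Fillastre]\label{main}
The function $d$ is a distance on $\Hom$, with the following properties.
\begin{enumerate}[nolistsep]
\item\label{geod} Two classes $[K]$ and $[L]$ are joined by exactly one shortest path, namely $[(1-t)K+tL]$, $0\leq t\leq1$.
\item\label{dim} The Hausdorff dimension and the diameter are infinite.
\item\label{proper} The space is proper.
\item\label{curv} Its curvature in the sense of Alexandrov is both $\geq-1$ and $\leq-1$.
\item\label{bord} Its boundary is homeomorphic to the projective space $P^{n-1}(\R)$.
\item\label{term} At every point ends a shortest path which cannot be continued past that point.
\item\label{top} The space is homeomorphic to the set of convex bodies with $V_2=1$ and Steiner point $0$, with the Hausdorff distance.
\end{enumerate}
\end{theoremO}

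The terminology is that of \cite{DF}. Proper means that closed bounded sets are compact. The curvature bounds concern all triangles, whatever their size. The boundary is the set of asymptotic classes of geodesic rays, with the cone topology \cite[II.8]{BH}. We also obtain the extrinsic form of the result.

\begin{theoremO}[Debin--Fillastre]\label{mainb}
There is an isometric embedding of $(\Hom,d)$ in the separable infinite dimensional hyperbolic space whose image is closed, convex, unbounded, of infinite dimension, and without interior points.
\end{theoremO}

Our proof rests on one identity. Let $p_K(x)$ be the point of $K$ at which $\langle\cdot,x\rangle$ is largest. For a certain pair $(X,Y)$ of correlated random vectors, each of them a standard Gaussian, every convex body satisfies
\begin{equation}\label{chord}
V_1(K)^2-2V_2(K)=\pi\,\E\,|p_K(X)-p_K(Y)|^2~.
\end{equation}
The chord $p_K(X)-p_K(Y)$ is additive in $K$ and determines $K$ up to translation. So the bodies with $V_1=1$ become a compact convex subset of a closed Hilbert ball, the segments land on the sphere, and \eqref{def d} becomes the distance of the Klein model. Everything except \eqref{term} is read from this picture in Section~\ref{sec bodies}. Property \eqref{term} is proved in Section~\ref{sec terminal}: it holds because every convex body has a face reduced to a point.

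\bigbreak

In \cite{DF}, the embedding comes from the spectrum of the Laplacian on the Sobolev space $H^1(\mathbb S^{n-1})$. Properties \eqref{proper} and \eqref{top} are obtained there by comparing four topologies, with the help of a theorem of Vitale \cite{Vi85}. Property \eqref{dim} uses the polyhedra of \cite{BG}, and \eqref{term} uses Alexandrov's theorem on second derivatives of convex functions, followed by estimates of distributional Laplacians. The Sobolev approach is also the one of \cite{FLX}, for symmetric plane bodies. Y.~Long \cite{Lo} gave another construction of the embedding, valid for Gaussian bounded bodies of a Hilbert space. It starts from the classical properties of the mixed area, including the Alexandrov--Fenchel Inequality, and applies the theory of kernels of hyperbolic type \cite{MP}.

None of these tools is needed below. In particular, the Alexandrov--Fenchel Inequality for $V_2$ and its equality case are consequences of the argument. Identity \eqref{chord} combines two known Gaussian formulas, which we prove in full, one from the Steiner Formula and the other by an integration by parts. Their sources are given in Remark~\ref{rem ref}. The quotient of $\Hom$ by $O(n)$, studied in the second part of \cite{DF}, is not considered here.

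\section{The area distance}

\subsection{Intrinsic volumes and support points}\label{sec basic}

Convex bodies are non-empty, compact and convex, and sets of convex bodies carry the Hausdorff topology. Let $B^j$ be the unit ball of $\R^j$ and $\kappa_j$ its volume, with $\kappa_0=1$. The intrinsic volumes are defined by the Steiner Formula
\[
\vol_n(K+rB^n)=\sum_{i=0}^n\kappa_{n-i}V_i(K)\,r^{n-i}~.
\]
The support function of $K$ is $h_K(x)=\max_{q\in K}\langle q,x\rangle$, for $x\in\R^n$, and the face $F(K,x)$ is the set of $q\in K$ where the maximum is reached. We call a map on convex bodies \emph{linear} if it respects Minkowski sums and non-negative scalings. We take the following basic facts from \cite{Sc}.

\begin{enumerate}[label={A\arabic*)},nolistsep]
\item\label{A vol} $V_i$ is continuous, monotone, translation invariant and homogeneous of degree $i$. For a segment, $V_1$ is the length. We have $V_2\geq0$, with equality exactly for points and segments.
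\item\label{A supp} $h_K$ is Lipschitz and determines $K$. For almost every $x$, the face $F(K,x)$ is a single point $p_K(x)$, and $h_K$ is differentiable at $x$ with gradient $p_K(x)$.
\item\label{A lin} $h_K$ and $F(K,x)$ are linear in $K$.
\item\label{A stein} The Steiner point $s(K)=\kappa_n^{-1}\int_{\mathbb S^{n-1}}h_K(u)u\,du$ is linear and continuous in $K$, and belongs to $K$. In particular $s(K+v)=s(K)+v$.
\item\label{A bla} The convex bodies contained in $B^n$ form a compact set (Blaschke).
\end{enumerate}

From now on, $X$ is a standard Gaussian vector of $\R^n$.

\begin{lemma}\label{lem V}
For every convex body $K$,
\[
V_1(K)=\sqrt{2\pi}\;\E\,h_K(X)~,\qquad V_2(K)=\pi\,\E\left[h_K(X)^2-|p_K(X)|^2\right].
\]
In particular, $V_1$ is linear.
\end{lemma}

\begin{proof}
Let $K\subset RB^n$ and $0<t\leq1$, and set
\[
g_t(x)=\tfrac12\left(|x|^2-\operatorname{dist}(x,tK)^2\right)=\max_{q\in K}\left(t\langle q,x\rangle-\tfrac{t^2}2|q|^2\right).
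\]
Since $e^{-\rho^2/2}=\int_\rho^\infty re^{-r^2/2}dr$ and $\kappa_j\int_0^\infty r^{j+1}e^{-r^2/2}dr=(2\pi)^{j/2}$, Fubini's theorem and the Steiner Formula give
\begin{equation}\label{wills}
\E\,e^{g_t(X)}=(2\pi)^{-n/2}\int_0^\infty\vol_n(tK+rB^n)\,re^{-r^2/2}dr=\sum_{i=0}^n\frac{V_i(K)}{(2\pi)^{i/2}}\,t^i~.
\end{equation}
Let us expand the left-hand side at $t=0$. Fix $x$ such that $p=p_K(x)$ is defined, write $h=h_K(x)$, and let $q_t$ achieve the maximum in $g_t(x)$. Then
\[
th-\tfrac{t^2}2|p|^2\leq g_t(x)\leq th-\tfrac{t^2}2|q_t|^2~.
\]
The first inequality forces $\langle q_t,x\rangle\geq h-tR^2/2$, so $q_t\to p$ as $t\to0$. Hence $g_t(x)=th-\frac{t^2}2|p|^2+o(t^2)$, and
\[
t^{-2}\left(e^{g_t(x)}-1-th\right)\longrightarrow\tfrac12\left(h^2-|p|^2\right).
\]
As $|g_t(x)-th|\leq t^2R^2$ and $|h|\leq R|x|$, the exponential series bounds the left-hand side in absolute value by $R^2+e^{R|x|+R^2}$. By dominated convergence,
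\[
\E\,e^{g_t(X)}=1+t\,\E\,h_K(X)+\tfrac{t^2}2\,\E\left[h_K(X)^2-|p_K(X)|^2\right]+o(t^2)~,
\]
and we compare the coefficients with those of \eqref{wills}.
\end{proof}

\subsection{Random chords}\label{sec chords}

Let $Z$ be an independent copy of $X$, and rotate the pair:
\[
X_\theta=\cos\theta\,X+\sin\theta\,Z~,\qquad Z_\theta=-\sin\theta\,X+\cos\theta\,Z~.
\]
For each $\theta$, these are again independent standard Gaussian vectors. Choose an angle $\Theta\in(0,\frac\pi2)$ with density $\sin\theta$, independently of $(X,Z)$, and let $Y=X_\Theta$. Then $Y$ is a standard Gaussian vector. The law $\mu$ of $(X,Y)$ has the same null sets as the Lebesgue measure of $\R^{2n}$, because this is true for each $(X,X_\theta)$ with $0<\theta<\frac\pi2$.

\begin{lemma}\label{lem var}
If $h:\R^n\to\R$ is Lipschitz, then $\operatorname{Var}h(X)=\E\langle\nabla h(X),\nabla h(Y)\rangle$.
\end{lemma}

\begin{proof}
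The path $X_\theta$, $0\leq\theta\leq\frac\pi2$, goes from $X$ to $Z$ with velocity $Z_\theta$. By Fubini's theorem, almost surely $h$ is differentiable at $X_\theta$ for almost all $\theta$. Therefore
\[
\operatorname{Var}h(X)=\E\left[h(X)(h(X)-h(Z))\right]=-\int_0^{\pi/2}\E\left[h(X)\langle Z_\theta,\nabla h(X_\theta)\rangle\right]d\theta~.
\]
Write $X=\cos\theta\,X_\theta-\sin\theta\,Z_\theta$, keep $X_\theta$ fixed, and integrate by parts in $Z_\theta$, using $\E[f(Z)Z]=\E\nabla f(Z)$ for Lipschitz $f$. The right-hand side becomes
\[
\int_0^{\pi/2}\E\langle\nabla h(X),\nabla h(X_\theta)\rangle\sin\theta\,d\theta=\E\langle\nabla h(X),\nabla h(Y)\rangle~.\qedhere
\]
\end{proof}

Let $H$ be the separable Hilbert space $L^2(\mu;\R^n)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. To a convex body $K$ we associate the element $\Phi(K)$ of $H$ given by
\[
\Phi(K)(x,y)=\sqrt\pi\,\big(p_K(x)-p_K(y)\big)~.
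\]

\begin{proposition}\label{prop chord}
The map $\Phi$ is linear and continuous, and
\begin{equation}\label{lorentz}
2V_2(K,L)=V_1(K)V_1(L)-(\Phi(K),\Phi(L))~.
\end{equation}
If $\Phi(K)=\Phi(L)$, then $K$ is a translate of $L$.
\end{proposition}

\begin{proof}
Linearity comes from \ref{A lin}. By the two lemmas, and since $Y$ has the law of $X$,
\begin{align*}
V_1(K)^2-2V_2(K)&=2\pi\left(\E|p_K(X)|^2-\operatorname{Var}h_K(X)\right)\\
&=2\pi\left(\E|p_K(X)|^2-\E\langle p_K(X),p_K(Y)\rangle\right)=\|\Phi(K)\|^2~.
\end{align*}
This is \eqref{chord}, and \eqref{lorentz} is its polarization. It also shows that $\|\Phi(K)\|^2$ is continuous in $K$. Hence
\[
\|\Phi(K)-\Phi(L)\|^2=2\|\Phi(K)\|^2+2\|\Phi(L)\|^2-\|\Phi(K+L)\|^2
\]
tends to $0$ as $L\to K$.

If $\Phi(K)=\Phi(L)$, then $(p_K-p_L)(x)=(p_K-p_L)(y)$ for Lebesgue almost all $(x,y)$. So the gradient of the Lipschitz function $h_K-h_L$ is almost everywhere a constant $v$. This function vanishes at $0$, hence equals $\langle v,\cdot\rangle$, and $K=L+v$.
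\end{proof}

\subsection{The Klein model}\label{sec klein}

The infinite dimensional hyperbolic space is the open unit ball $\Kl$ of $H$, with
\begin{equation}\label{klein}
\cosh\dk(a,b)=\frac{1-(a,b)}{\sqrt{(1-\|a\|^2)(1-\|b\|^2)}}~.
\end{equation}
(One passes to the hyperboloid of $\R\oplus H$ by $a\mapsto(1\oplus a)/\sqrt{1-\|a\|^2}$.) Any three points lie in a three dimensional linear subspace, which cuts $\Kl$ along the usual Klein model of $\mathbb H^3$ \cite[I.6]{BH}. The Riemannian metric of that model is
\[
\frac{\|da\|^2}{1-\|a\|^2}+\frac{(a,da)^2}{(1-\|a\|^2)^2}\ \geq\ \|da\|^2~.
\]
So the following facts are inherited from dimension three.

\begin{enumerate}[label={K\arabic*)},nolistsep]
\item\label{K geod} $\dk$ is a distance, and $\dk(a,c)+\dk(c,b)=\dk(a,b)$ exactly when $c$ is on the affine segment $[a,b]$. Every triangle lies in an isometric copy of $\mathbb H^2$.
\item\label{K top} $\|a\|=\tanh\dk(0,a)$, and $\|a-b\|\leq\dk(a,b)$. As \eqref{klein} is continuous for the norm, $\dk$ defines the norm topology.
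\item\label{K ray} The geodesic rays from $o\in\Kl$ are the segments $[o,\xi)$ with $\|\xi\|=1$. Substitution in \eqref{klein} shows that the point of $[o,\xi)$ at distance $r$ from $o$ is
\[
\gamma_\xi(r)=\frac{o+\lambda\xi}{1+\lambda}~,\qquad\lambda=\frac{(e^{2r}-1)(1-\|o\|^2)}{2(1-(o,\xi))}~.
\]
\end{enumerate}

\subsection{Normalized convex bodies}\label{sec bodies}

Let $\K_1$ be the set of convex bodies with $V_1(K)=1$ and $s(K)=0$, and let $\K_1^*$ be $\K_1$ without its segments. Each class in $\Hom$ has exactly one representative in $\K_1^*$. We set
\[
C=\Phi(\K_1)~,\qquad C^*=C\cap\Kl~.
\]

\begin{proposition}\label{prop model}
The set $C$ is a compact convex subset of the closed unit ball of $H$, and $\Phi:\K_1\to C$ is a homeomorphism. The points of $C$ of norm one are the images of the segments. The map $[K]\mapsto\Phi(K)$, $K\in\K_1^*$, is a bijection from $\Hom$ to $C^*$ which carries $d$ to $\dk$.
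\end{proposition}

\begin{proof}
As $V_1$ and $s$ are linear and continuous, $\K_1$ is closed and stable under convex combinations. If $q\in K\in\K_1$, then $[0,q]\subset K$ by \ref{A stein}, so $|q|\leq V_1(K)=1$. Thus $\K_1$ is compact by \ref{A bla}. By Proposition~\ref{prop chord}, $\Phi$ is continuous and injective on $\K_1$, hence a homeomorphism onto $C$, and $C$ is convex by linearity.

On $\K_1$, identity \eqref{lorentz} reads $2V_2(K,L)=1-(\Phi(K),\Phi(L))$. For $K=L$ it gives $\|\Phi(K)\|\leq1$, with equality exactly for segments. For $K,L\in\K_1^*$ it turns the right-hand side of \eqref{def d} into that of \eqref{klein}. By \eqref{lorentz} again, the former does not depend on the representatives.
\end{proof}

In particular $d$ is well defined and is a distance. Four items of Theorem~\ref{main} follow at once.

\begin{itemize}[nolistsep]
\item Since $C^*$ is convex, \ref{K geod} gives \eqref{geod} for $K,L\in\K_1^*$. Replacing $K,L$ by translates of $\alpha K,\beta L$ only changes the parameter $t$ into $t\beta/((1-t)\alpha+t\beta)$.
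\item By \ref{K geod}, every triangle of $C^*$ is isometric to its comparison triangle in $\mathbb H^2$. This is \eqref{curv}.
\item By \ref{K top}, a bounded subset of $(C^*,\dk)$ lies in one of the compact sets $\{a\in C:\|a\|\leq\rho\}$, $\rho<1$. This is \eqref{proper}.
\item By \ref{K top} and Proposition~\ref{prop model}, $\Hom$ is homeomorphic to $\K_1^*$. The continuous rescalings $K\mapsto K/\sqrt{V_2(K)}$ and $K\mapsto K/V_1(K)$ are inverse maps between $\K_1^*$ and $\{V_2=1,\ s=0\}$. This is \eqref{top}.
\end{itemize}

Items \eqref{dim} and \eqref{bord} come from the segments of $\K_1$. These are the $S_u=[-\frac u2,\frac u2]$ with $|u|=1$, and they form a space homeomorphic to $P^{n-1}(\R)$.

\begin{fact}\label{fact dim}
The set $C^*$ contains open simplices of every dimension. For $\dk$, it has infinite Hausdorff dimension and infinite diameter.
\end{fact}

\begin{proof}
Take pairwise non-parallel unit vectors $u_0,\dots,u_k$, with $k\geq1$. The support function of $\sum t_iS_{u_i}$, $t_i\geq0$, is $\frac12\sum t_i|\langle u_i,\cdot\rangle|$. At a point of $u_i^\perp$ lying on no other $u_j^\perp$, its gradient jumps by $t_iu_i$. So the body determines the $t_i$, and since $\Phi$ is injective on $\K_1$, the $\Phi(S_{u_i})$ are the vertices of a $k$-simplex of $C$. Its relative interior lies in $C^*$, by strict convexity of the ball. By \ref{K top}, this open simplex has Hausdorff dimension at least $k$ for $\dk$, and it is unbounded because the vertices have norm one.
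\end{proof}

\begin{fact}
The boundary of $(C^*,\dk)$ is homeomorphic to $P^{n-1}(\R)$.
\end{fact}

\begin{proof}
Fix $o\in C^*$. By \eqref{proper} and \eqref{curv}, $C^*$ is a complete CAT$(0)$ space. The boundary of such a space is the set of geodesic rays from $o$, with the topology of uniform convergence on compact intervals \cite[II.8.2, II.8.5]{BH}. Since $C$ is closed and convex, the ray $[o,\xi)$ stays in $C^*$ if and only if $\xi\in C$, that is, $\xi=\Phi(S_u)$ for some $u$. By \ref{K ray}, $\gamma_\xi(r)$ is continuous in $(\xi,r)$. So $\pm u\mapsto\gamma_{\Phi(S_u)}$ is a continuous bijection from the compact space $P^{n-1}(\R)$ to a Hausdorff space, hence a homeomorphism.
\end{proof}

We have also proved Theorem~\ref{mainb}. Indeed, $C^*$ is convex and closed in $\Kl$, and it is unbounded and infinite dimensional by Fact~\ref{fact dim}. It has no interior point, because a compact subset of the infinite dimensional space $H$ contains no ball.

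\subsection{Terminal points}\label{sec terminal}

Only \eqref{term} remains.

\begin{proposition}\label{prop term}
For every $K\in\K_1^*$ there is a square $L\in\K_1^*$, different from $K$, such that the shortest path from $[L]$ to $[K]$ cannot be continued past $[K]$.
\end{proposition}

\begin{proof}
By \ref{A supp}, there is $u\neq0$ such that $F(K,u)$ is a point. Let $L\in\K_1^*$ be a square with a side parallel to $u$. Then $F(L,u)$ is one of the sides orthogonal to $u$, so $L\neq K$. If the path could be continued, \eqref{geod} would give $K=(1-t)L+tM$ with $M\in\K_1^*$ and $0<t<1$. By \ref{A lin}, the point
\[
F(K,u)=(1-t)F(L,u)+tF(M,u)
\]
would then contain a segment of positive length, which is absurd.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The last argument only requires that $F(L,u)$ is not a point. It thus applies when $L\in\K_1$ is a ball of $u^\perp$ of any dimension between $1$ and $n-1$, which is the form in which the result on terminal points is stated in \cite{DF}.
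\end{remark}

\begin{remark}\label{rem ref}
The normalization $V_1=1$, $s=0$, its interpretation as a Klein model with the segments at infinity, and the use of Blaschke's theorem are taken from \cite{DF}.

In Lemma~\ref{lem V}, the formula for $V_1$ is Sudakov's. The one for $V_2$ is the Gaussian form of the classical spherical formula used in \cite{DF}. It goes back to Chevet \cite{Che}, and Long \cite[Theorem~1.2]{Lo} proved it for Gaussian bounded bodies and applied it to the area distance, by means of Malliavin calculus. This is the earlier work closest to ours. Identity \eqref{wills} is Hadwiger's integral for the Wills functional \cite{Ha}, in the Gaussian form of Tsirelson \cite{Ts} and Vitale \cite{Vi96}. Differentiating this functional at the origin to get formulas for intrinsic volumes also appears in \cite{Ka}.

Lemma~\ref{lem var} is the Gaussian covariance representation, see \cite{BGH}. Its proof by rotation, and its application to the maximum of a Gaussian field, can be found in \cite[Section~3]{Cha}.

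What this note adds is the reading of these two formulas as an explicit Klein coordinate, the shorter route to the metric and topological properties that follows from it, and the proof of Proposition~\ref{prop term}.
\end{remark}

\end{document}
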